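\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\PQ}{\mathcal{P}(Q)}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\type}{\mathrm{type}}

\title{Short Proofs for the Uniform Measure\\ of Simple Sets of Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przybyłko and Skrzypczak proved that the uniform measure of a set of infinite binary trees is a computable rational number if the set is defined in first-order logic without the descendant relation, or by a Boolean combination of conjunctive queries. They also proved that it is a computable algebraic number if the set is recognised by a non-deterministic safety automaton. We give short proofs of all three statements, with the same or better complexity bounds. The proofs use no Gaifman normal form, no decomposition of queries into firm patterns, and no order on probability distributions. In particular, the measure of a safety language is the maximum of a linear function on the solutions of a quadratic system. The argument behind this formula also extends to all regular languages.
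\end{abstract}

\section{Introduction}

Label the nodes of the infinite binary tree by independent, uniformly chosen letters. What is the probability that the result satisfies a given formula, or is accepted by a given automaton? For a deterministic automaton one can write equations with one unknown per state. Quantifiers and non-determinism obstruct this approach, because one tree may have many witnesses.

The main result of Przybyłko and Skrzypczak~\cite{PS} solves the problem in three cases.
\begin{enumerate}
\item For first-order sentences without the descendant relation, the measure is rational and computable in three-fold exponential space~\cite[Theorem~4.1]{PS}.
\item For Boolean combinations of conjunctive queries, which may use that relation, it is rational and computable in exponential space~\cite[Theorem~5.1, Corollary~5.7]{PS}.
\item For non-deterministic safety automata, it is algebraic and computable in three-fold exponential time. It can be compared with a threshold in two-fold exponential space~\cite[Theorem~6.1]{PS}.
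\end{enumerate}
This paper gives a simpler proof of that result.

\paragraph{Related work}
Chen et al.~\cite{CDK} treat deterministic automata, and Michalewski and Mio~\cite{MM} treat game automata. Gogacz et al.~\cite{GMMS} establish the measurability of regular languages. Items~1 and~2 go back to Przybyłko~\cite{P18}. Item~3 was extended to weak alternating automata by Niwiński, Przybyłko, and Skrzypczak~\cite{weak}, who decide comparisons in two-fold exponential time. Niwiński, Parys, and Skrzypczak~\cite{rabin} then extended it to all parity automata. Like~\cite{PS}, both extensions take limits of monotone iterations in an ordered space of distributions, the probabilistic powerdomain. Neither gives the rationality in Items~1 and~2.

Our tools have the following sources. The almost sure occurrence of all finite trees, the counting of prefixes, and the equation for the distribution of types are already in~\cite{PS}. Podder and Spencer~\cite{PoSp} use Ehrenfeucht games to show that a first-order property of an infinite Galton--Watson tree is almost surely decided near the root. The distinction between near and far nodes, used there and here, is the one in the proof of Hanf's theorem~\cite{Hanf,FSV}. Kuske and Lohrey~\cite{KL} evaluate formulae by a recursion on neighbourhoods in automatic structures. Shortening a match of a query is a standard small-model argument, cf.~\cite{BMS}. Finally, placing independent samples of a fixpoint distribution on one level of a tree and evaluating upwards gives the \emph{recursive tree process} of Aldous and Bandyopadhyay~\cite{AB}. Johnson, Podder, and Skerman~\cite{JPS} use it to study which fixpoints of a bottom-up automaton come from sets of trees.

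\paragraph{Our contribution}
Each of the three items is reduced to a single lemma or proposition.

For Item~1 we evaluate the given sentence directly on a typical tree, one quantifier at a time (Lemma~\ref{lem:fo}). This replaces Gaifman's theorem, the algorithm for the normal form, and the analysis of root formulae. The space bound drops to two-fold exponential.

For Item~2 we note that a match of a query leaves some level of the tree unused, and that its parts below this level can be moved (Lemma~\ref{lem:cq}). This replaces firm sub-patterns, the bound on their diameter, and the appeal to a satisfiability algorithm.

For Item~3 we show that the measure is the largest acceptance probability given by any solution of the equation for types (Proposition~\ref{prop:max}). This replaces the powerdomain order, the monotonicity of the operator, the convergence of its iterates, and the definition of its greatest fixpoint over the reals. The resulting formula is existential, and both bounds of Item~3 drop by one exponential.

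Beyond König's lemma and elementary probability, these proofs import only the standard algorithms for the reals, which the earlier proofs of Item~3 need as well. We do not revisit the lower bounds in~\cite{PS}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:examples} describes typical trees. Sections~\ref{sec:fo}, \ref{sec:cq}, and~\ref{sec:safety} prove the three items. Section~\ref{sec:parity} is a supplement on which nothing else depends: it carries the argument for safety automata over to parity automata.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Words and trees}
A \emph{node} is a word in $\{\dL,\dR\}^*$, the \emph{root} is the empty word $\varepsilon$, and \emph{level}~$i$ consists of the nodes of length $i$. We write $u\sqsubseteq v$ if $v=uz$ for some word $z$, and $u\sqsubset v$ if moreover $u\ne v$. Distances are measured in the undirected graph that joins each node to its two children.

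A \emph{tree} over a finite alphabet $\Gamma$ is a map $t\colon\{\dL,\dR\}^*\to\Gamma$. Its subtree at $w$ is given by $t.w(z)=t(wz)$. A \emph{$d$-prefix} is a labelling of the levels $0,\dots,d-1$, and $t^{<d}$ is the $d$-prefix of~$t$. A $d$-prefix $\tau$ \emph{occurs} in $t$ at $w$ if $(t.w)^{<d}=\tau$.

\paragraph{Logic}
We view trees and prefixes as structures with a unary predicate for each letter, a unary predicate for the root, the binary relations of left child, right child, and child, and the descendant relation $\sqsubset$. (A root constant can be simulated by one more existential variable.) The set of trees satisfying a sentence $\varphi$ is $\lang(\varphi)$.

A \emph{conjunctive query} is a sentence $\exists x_1\dots\exists x_n.\,\theta$, where $n\geq 1$ and $\theta$ is a conjunction of atoms. A \emph{match} is an assignment of nodes to the variables that makes $\theta$ true. The assigned nodes are said to be \emph{used} by the match.

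\paragraph{Measure}
The \emph{uniform measure} $\mu$ is the completed product measure under which the letters $t(u)$ are independent and uniform in $\Gamma$. Thus $t(\varepsilon)$, $t.\dL$, and $t.\dR$ are independent, and both subtrees have distribution $\mu$.

\paragraph{The reals}
An algebraic number is represented by a non-zero integer polynomial and a rational interval isolating one of its roots. Given finitely many univariate integer polynomials, one can isolate and order their real roots, and find the signs of the polynomials at these roots, in polynomial time~\cite[Chapter~10]{BPR}. We also use the following.

\begin{thm}[Canny~\cite{Canny}, Renegar~\cite{Renegar}]
\label{thm:reals}
Consider formulae $\exists\bar x.\,\theta$ over $\mathbb R$, where $\theta$ is a conjunction of equations and inequalities of degree at most two with rational coefficients. The truth of such a sentence is decidable in polynomial space. Such a formula with one free variable can be turned into an equivalent quantifier-free formula in exponential time.
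\end{thm}

\section{Simple examples}
\label{sec:examples}

Call a tree $t$ \emph{rich} if for every prefix $\tau$ and every node $w$ there is a node $w'\sqsupseteq w$ at which $\tau$ occurs in $t$.

\begin{lemma}
\label{lem:rich}
The set of rich trees has measure $1$.
\end{lemma}

\begin{proof}
Fix $\tau$ and $w$. The events ``$\tau$ occurs at $w\dL^i\dR$'', for $i\ge0$, are independent and have the same positive probability. So almost surely one of them holds. There are countably many pairs $(\tau,w)$.
\end{proof}

\begin{corollary}
\label{cor:count}
Suppose that an algorithm, given only $t^{<d}$, decides whether $t\in L$ for every rich tree $t$. Then $\mu(L)$ is rational. It can be computed in the space used by that algorithm plus space polynomial in $2^d$ and $|\Gamma|$.
\end{corollary}

\begin{proof}
Run the algorithm on all $d$-prefixes in turn and count the number $K$ of positive answers. By Lemma~\ref{lem:rich}, $\mu(L)=K/|\Gamma|^{2^d-1}$.
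\end{proof}

As shown in~\cite{PS}, rationality fails both for first-order logic with descendant and for safety automata. The example there relies on a construction of Potthoff. Here is a direct one.

\begin{example}
Let $\Gamma=\{a,b\}$, and let $L$ consist of the trees in which every topmost $b$ has a left child labelled $b$. This condition is first-order with $\sqsubset$. It is also checked by a safety automaton with the three states ``no $b$ so far'', ``must read $b$'', and ``done''. Splitting on the letter at the root gives $\mu(L)=\frac14+\frac12\mu(L)^2$. Hence $\mu(L)=1-1/\sqrt2$.
\end{example}

\section{First-order definable languages}
\label{sec:fo}

In this section the relation $\sqsubset$ is removed from all formulae and structures.

\begin{thm}
\label{thm:fo}
For a first-order sentence $\varphi$ without descendant, $\mu(\lang(\varphi))$ is rational and can be computed in two-fold exponential space.
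\end{thm}

To evaluate a quantifier, we need to know what the tree can look like around the new node. Near the nodes already chosen we can inspect it. Far from them, a rich tree offers every possibility.

Let $\bar u$ be a tuple of nodes and let $r\ge1$. Call the root and the entries of $\bar u$ the \emph{centres}. Let $N_r(t,\bar u)$ be the substructure of $t$ induced by the nodes at distance less than $r$ from some centre, with the entries of $\bar u$ marked. We consider it up to isomorphism. For the empty tuple it is $t^{<r}$.

An \emph{inner $r$-ball} is the substructure of a $2r$-prefix induced by the nodes at distance less than $r$ from a marked node $z$ of level $r$. It lies within the levels $1,\dots,2r-1$, so it does not contain the root.

\begin{lemma}
\label{lem:fo}
There is an algorithm which, given only $r$ and $N_{3r}(t,\bar u)$ for a rich tree $t$, lists (with repetitions) the structures $N_r(t,\bar uv)$, where $v$ ranges over all nodes. It uses space polynomial in $2^r$, $|\Gamma|$, and the length of $\bar u$.
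\end{lemma}

\begin{proof}
Call $v$ \emph{near} if it is at distance at most $2r$ from a centre, and \emph{far} otherwise. A path of length less than $r$ from a near node stays inside $N_{3r}(t,\bar u)$. So a graph search in the given structure finds all near nodes $v$ together with their structures $N_r(t,\bar uv)$. It also finds $N_r(t,\bar u)$.

We claim that the far nodes contribute exactly the disjoint unions of $N_r(t,\bar u)$ with an inner $r$-ball. If $v$ is far, write $v=wz$ with $|z|=r$. The nodes at distance less than $r$ from $v$ form a copy of the inner ball around $z$ in $(t.w)^{<2r}$. By the triangle inequality, none of them is equal or adjacent to a node of $N_r(t,\bar u)$. Conversely, take the inner ball around $z$ in a $2r$-prefix $\tau$. As $t$ is rich, $\tau$ occurs at a node $w$ that is more than $2r$ levels deeper than every centre. Then $v=wz$ is far and has the required ball.

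The unions are listed by running through all pairs $(\tau,z)$. Every structure involved has at most $3^{3r}$ nodes per centre, which gives the space bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Let $t$ be rich and let $\psi(\bar x)$ have quantifier rank at most $k$. We decide whether $t\models\psi(\bar u)$ from $N_{3^k}(t,\bar u)$ alone, by recursion on $\psi$. Atoms are read off the structure, and Boolean connectives are evaluated recursively. For $\psi=\exists y.\,\psi'$, list the structures $N_{3^{k-1}}(t,\bar uv)$ by Lemma~\ref{lem:fo}, and accept if the recursive call for $\psi'$ accepts one of them.

If $\varphi$ has rank $k$, this decides $t\models\varphi$ from $t^{<3^k}$. The recursion has depth at most $|\varphi|$, and each call needs space polynomial in $2^{3^k}$, $|\Gamma|$, and $|\varphi|$. Apply Corollary~\ref{cor:count}.
\end{proof}

\section{Conjunctive queries}
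\label{sec:cq}

From now on the relation $\sqsubset$ is allowed again.

\begin{thm}
\label{thm:cq}
For a Boolean combination $\varphi$ of conjunctive queries, $\mu(\lang(\varphi))$ is rational and can be computed in exponential space.
\end{thm}

The reason is that a rich tree satisfies every query that its top levels do not rule out.

\begin{lemma}
\label{lem:cq}
Let $q$ be a conjunctive query with $n$ variables and let $t$ be rich. Then $t\models q$ if and only if $q$ has a match in some $(n+n^2)$-prefix that extends $t^{<n}$.
\end{lemma}

\begin{proof}
Both directions use the following move. Suppose that a match uses no node of level $i$. For each node $w$ of that level, call the used nodes below $w$ the \emph{group} of $w$. To \emph{shift} this group, take a node $p\sqsupseteq w$ such that all its members have the form $pz$, take any $p'\sqsupseteq w$, and replace each member $pz$ by $p'z$.

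Shifting keeps all atoms true, except possibly the letter atoms. Indeed, the nodes above level $i$ stay in place, relations within a group are unchanged, and no atom joins two different groups. An atom joining a node $u$ above level $i$ to the group of $w$ skips a level, so it is a descendant atom and $u\sqsubset w$. It therefore remains true.

$(\Leftarrow)$ Take a match in a prefix $\sigma$ as in the statement. It uses at most $n$ nodes, so some level $i\in\{0,\dots,n\}$ is unused. Above this level $\sigma$ agrees with $t$. For each $w$ of level $i$, the part of $\sigma$ rooted at $w$ occurs in $t$ at some $w'\sqsupseteq w$, because $t$ is rich. Shifting each group from $w$ to $w'$ gives a match in $t$.

$(\Rightarrow)$ Among all matches in all trees $t'$ that extend $t^{<n}$, take one with the least sum of the levels of the variables. Let $Z$ be the set of lowest common ancestors of pairs of used nodes, including the used nodes themselves. Then $|Z|\le n^2$.

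Suppose that some used node has level at least $n+n^2$. Since it belongs to $Z$, some level $i$ with $n\le i<n+n^2$ is disjoint from $Z$. This level is unused, and the group of each of its nodes $w$ lies in the subtree of a single child $wc$ of $w$. For each $w$, replace the subtree $t'.w$ by $t'.wc$ and shift the group from $wc$ to $w$. The result is a match with a smaller sum, in a tree that still extends $t^{<n}$. This is a contradiction, so the chosen match lies in the $(n+n^2)$-prefix of $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cq}]
The condition of Lemma~\ref{lem:cq} is tested in exponential space by trying all prefixes and all assignments. Let $d$ be the largest number of variables of a query in $\varphi$. Given $t^{<d}$ for a rich tree $t$, we can thus evaluate each of these queries in $t$, and hence $\varphi$ itself. Apply Corollary~\ref{cor:count}.
\end{proof}

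\section{Non-deterministic safety automata}
\label{sec:safety}

\begin{thm}
\label{thm:safety}
For a non-deterministic safety automaton $\Aut$, the number $\mu(\lang(\Aut))$ is algebraic. It can be computed in two-fold exponential time, and compared with a given rational number in exponential space.
\end{thm}

\subsection{Safety automata}

A \emph{safety automaton} $\Aut$ consists of a finite set $Q$ of states, a set $I\subseteq Q$ of initial states, and transitions $\delta\subseteq Q\times\Gamma\times Q\times Q$. A \emph{run} on $t$ assigns a state $\rho(u)$ to each node so that $(\rho(u),t(u),\rho(u\dL),\rho(u\dR))\in\delta$ for all $u$. Let $\type(t)$ be the set of states that runs on $t$ assign to the root. The language $\lang(\Aut)$ consists of the trees whose type meets $I$.

A \emph{$d$-run} is defined in the same way on the levels $0,\dots,d$, with the condition imposed for $|u|<d$. Let $L_d$ be the set of trees having a $d$-run with $\rho(\varepsilon)\in I$. Membership in $L_d$ depends only on $t^{<d}$. The sets $L_d$ decrease, and by König's lemma their intersection is $\lang(\Aut)$. Hence
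\begin{equation}
\label{eq:limit}
\mu(\lang(\Aut))=\inf_d\mu(L_d).
\end{equation}
Taking singletons for $I$ also shows that $\type$ is a Borel function.

\subsection{The measure of the language}

For $a\in\Gamma$ and $S,T\subseteq Q$ put
\[
\Delta(a,S,T)=\{q\mid (q,a,q',q'')\in\delta\text{ for some }q'\in S,\ q''\in T\}.
\]
Call a probability distribution $\alpha$ on $\PQ$ \emph{stationary} if
\begin{equation}
\label{eq:stat}
\alpha(R)=\frac1{|\Gamma|}\sum_{(a,S,T)\,:\,\Delta(a,S,T)=R}\alpha(S)\,\alpha(T)
\qquad\text{for all }R.
\end{equation}
In words: if $a,S,T$ are independent, $a$ is uniform, and $S,T$ have distribution $\alpha$, then $\Delta(a,S,T)$ has distribution $\alpha$. Write $M(\alpha)=\sum_{R\cap I\ne\emptyset}\alpha(R)$.

\begin{proposition}
\label{prop:max}
$\mu(\lang(\Aut))=\max\{M(\alpha)\mid\alpha\text{ is stationary}\}$.
\end{proposition}

\begin{proof}
We have $\type(t)=\Delta(t(\varepsilon),\type(t.\dL),\type(t.\dR))$. So the distribution of $\type(t)$ is stationary, and $M$ takes the value $\mu(\lang(\Aut))$ on it.

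Now let $\alpha$ be any stationary distribution and fix $d$. Draw a random tree $t$. Independently of $t$ and of each other, draw sets $X(u)$ with distribution $\alpha$ for the nodes $u$ of level $d$. Going upwards, define
\[
X(u)=\Delta\big(t(u),X(u\dL),X(u\dR)\big)\qquad\text{for }|u|<d.
\]
The three arguments depend on disjoint sets of random choices. By induction and stationarity, every $X(u)$ therefore has distribution $\alpha$.

Suppose that $X(\varepsilon)$ contains an initial state. By the definition of $\Delta$, each state in $X(u)$ with $|u|<d$ has a transition over $t(u)$ into $X(u\dL)\times X(u\dR)$. Choosing such transitions from the root downwards gives a $d$-run, so $t\in L_d$. Thus $M(\alpha)\le\mu(L_d)$ for every $d$, and~\eqref{eq:limit} gives $M(\alpha)\le\mu(\lang(\Aut))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
Let $m=\mu(\lang(\Aut))$, and let $\psi(y)$ be the formula
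\[
\exists(\alpha(R))_{R\subseteq Q}.\quad
\bigwedge_R\alpha(R)\ge0\ \wedge\ \sum_R\alpha(R)=1\ \wedge\ \text{\eqref{eq:stat}}\ \wedge\ M(\alpha)=y.
\]
It has exponential size and the form required in Theorem~\ref{thm:reals}. By Proposition~\ref{prop:max}, $m$ is the largest number satisfying it. For a rational $c$, we have $m\ge c$ if and only if $\exists y.\,\psi(y)\wedge y\ge c$, and likewise for $m>c$. Both are thus decidable in exponential space.

To compute $m$, eliminate the quantifiers of $\psi$ in two-fold exponential time. Some non-zero polynomial of the resulting formula vanishes at $m$, since otherwise $\psi$ would hold on a neighbourhood of $m$. So $m$ is algebraic, and we find it as the largest root of these polynomials at which the formula holds.
\end{proof}

This completes the proof of the three statements from the introduction.

\section{An extension to parity automata}
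\label{sec:parity}

The same method gives a short proof of the later, general theorem, without the unary $\mu$-calculus developed for it in~\cite{rabin}.

\begin{thm}[Niwiński, Parys, and Skrzypczak]
\label{thm:parity}
For a non-deterministic parity automaton $\Aut$, the number $\mu(\lang(\Aut))$ is algebraic and computable.
\end{thm}

Here the states have priorities $\Omega\colon Q\to\{1,\dots,d\}$. The definition of $\type(t)$ now admits only the runs in which, on every branch, the least priority seen infinitely often is even.

\paragraph{Fixpoints}
A \emph{marking} is a map from nodes to $\PQ$. Markings are ordered by pointwise inclusion. For a tree $t$ and markings $X_1,\dots,X_d$ define
\[
F(X_1,\dots,X_d)(u)=\Delta\big(t(u),Y(u\dL),Y(u\dR)\big),
\quad\text{where }Y(v)=\{q\mid q\in X_{\Omega(q)}(v)\}.
\]
Put $G_d=F$. For $0\le k<d$ and $\bar X=(X_1,\dots,X_k)$, let $G_k(\bar X)$ be the least (for even $k$) or greatest (for odd $k$) fixpoint of the monotone map $G_{k+1}(\bar X,\cdot)$. The dependence on $t$ is left implicit.

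We use two published facts, on which~\cite{rabin} also relies. First, $G_0(u)=\type(t.u)$ for every node $u$; this is the fixpoint characterisation of parity acceptance~\cite{AN}. Second, every set of trees definable in monadic second-order logic (MSO) is measurable for every complete Borel probability measure~\cite{GMMS}.

The marking $Z=G_k(\bar X)$ has two properties.
\begin{itemize}
\item[(A)] $Z=G_{k+1}(\bar X,Z)=G_{k+2}(\bar X,Z,Z)=\dots=F(\bar X,Z,\dots,Z)$. Each equality is the fixpoint equation of the preceding term.
\item[(B)] $Z(u)$ is a function of the marked subtree $(t,\bar X).u$, the same function for all $u$. Indeed, restriction to a subtree commutes with $F$ and with all unions and intersections, hence with least and greatest fixpoints. These fixpoints are definable in MSO, so the function is measurable in the above sense.
\end{itemize}

\paragraph{Processes}
For $0\le k\le d$ consider the equations
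\begin{equation}
\label{eq:local}
X_j=F(X_1,\dots,X_{j-1},X_j,\dots,X_j)\qquad(1\le j\le k).
\end{equation}
They express $\bar X(u)\in\PQ^k$ as a function $\Delta_k$ of $t(u)$, $\bar X(u\dL)$, and $\bar X(u\dR)$. A distribution on $\PQ^k$ is \emph{stationary} if it satisfies~\eqref{eq:stat} with $\Delta_k$ in place of $\Delta$.

A \emph{$k$-process} is a random marked tree $(t,\bar X)$ that satisfies~\eqref{eq:local} and has the following structure: the root letter and the two marked subtrees are independent, the letter is uniform, and each subtree is distributed like the whole. Its \emph{root law}, the distribution of $\bar X(\varepsilon)$, is stationary. Conversely, every stationary $\alpha$ is the root law of a process, unique in distribution (cf.~\cite[Lemma~6]{AB}). Indeed, any finite number of levels must be distributed as in the construction in the proof of Proposition~\ref{prop:max}. These distributions are consistent by stationarity, so Kolmogorov's extension theorem applies.

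For $k\ge1$, call $\alpha$ \emph{good} if it is stationary and its process satisfies $X_k=G_k(\bar X)$ almost surely. For $k=d$ every stationary distribution is good, by~\eqref{eq:local}. Properties (A) and~(B) give the following.
\begin{itemize}
\item[(C)] If $(t,\bar X)$ is a $k$-process and $k<d$, then $(t,\bar X,G_k(\bar X))$ is a $(k+1)$-process with a good root law.
\end{itemize}

\begin{lemma}
\label{lem:good}
Let $1\le k<d$. A stationary distribution $\alpha$ on $\PQ^k$ is good if and only if
\begin{enumerate}
\item[(i)] its image under $(R_1,\dots,R_k)\mapsto(R_1,\dots,R_k,R_k)$ is good, and
\item[(ii)] every good distribution on $\PQ^{k+1}$ whose first $k$ coordinates have distribution $\alpha$ gives probability $1$ to $R_k\subseteq R_{k+1}$ (for even $k$) or to $R_k\supseteq R_{k+1}$ (for odd $k$).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be even; the other case is dual. Let $(t,\bar X)$ be the process of $\alpha$, and let $Z=G_k(\bar X)$ be the least fixpoint of $H=G_{k+1}(\bar X,\cdot)$. All statements below hold almost surely. Since $(t,\bar X,X_k)$ is a $(k+1)$-process, (i) says that $X_k$ is a fixpoint of $H$.

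If $X_k=Z$, then (i) holds. The process of a distribution as in (ii) consists of a copy of $(t,\bar X)$ and a fixpoint $X_{k+1}$ of $H$. This fixpoint contains $Z=X_k$, so (ii) holds.

Conversely, (i) gives $Z\subseteq X_k$. By (C), we may apply (ii) to the root law of $(t,\bar X,Z)$. This gives $X_k(u)\subseteq Z(u)$ at the root, and hence at every node, since all nodes have the same law. So $X_k=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
In the process of a good distribution on $\PQ$, the marking $X_1$ is a fixpoint of $G_1$, so it contains $G_0$. By (C), the distribution of $G_0(\varepsilon)=\type(t)$ is itself good. Hence
\[
\mu(\lang(\Aut))=\min\{M(\alpha)\mid\alpha\text{ is a good distribution on }\PQ\}.
\]
Applying Lemma~\ref{lem:good} for $k=d-1,\dots,1$, we construct a first-order formula over $(\mathbb R,+,\cdot,<)$ that defines the good distributions, and then one that defines this minimum. By Tarski's effective quantifier elimination (see~\cite{BPR}), the minimum is algebraic and computable.
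\end{proof}

\section{Conclusions and future work}

The two rationality results come from one observation: on rich trees, the formula can be evaluated from a finite prefix. The result on safety automata comes from another: any stationary distribution can be sampled on a deep level and turned into a partial run, so none of them overestimates the measure.

The bounds obtained here are closer to the lower bounds of~\cite{PS}, but gaps remain. For first-order logic without descendant, positivity of the measure is hard for exponential space and decidable in two-fold exponential space. For safety automata, deciding whether the measure is $1$ is hard for exponential time and possible in exponential space. We leave the exact complexities open.

\end{document}
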